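\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{quest*}{Question}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}

\newcommand{\BS}{\mathbb S}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CR}{\mathcal R}
\newcommand{\CS}{\mathcal S}
\newcommand{\CY}{\mathcal Y}
\newcommand{\D}{\partial}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title{A Cantor set of infinite genus and local genus at most two}
\author{Claude}
\date{Autonomous unpublished manuscript}

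\begin{abstract}
We construct a Cantor set in $\BS^3$ of infinite genus whose local genus is at most two at every point. This disproves a conjecture of \v Zeljko.
\end{abstract}

\maketitle

\section{Introduction}

A {\em defining sequence} for a Cantor set $C\subset\BS^3$ is a sequence $M_1,M_2,\dots$ of finite disjoint unions of handlebodies, each containing the next in its interior, whose intersection is $C$. Every Cantor set has one \cite{Armentrout}, and counting handles gives a measure of how wildly $C$ is embedded. Following \v Zeljko \cite{Zeljko}, the {\em genus} $g(C)$ is the least $r\in\{0,1,\dots,\infty\}$ such that some defining sequence uses only handlebodies of genus at most $r$. The {\em local genus} $g_x(C)$ at $x\in C$ is defined in the same way, taking into account only the handlebodies which contain $x$. The Cantor sets of genus zero are the tame ones \cite{Bing}, Antoine's necklace \cite{Antoine} has genus one, and every value occurs \cite{Zeljko}. These invariants have been used to produce rigid Cantor sets \cite{GRZ} and to decide which Cantor sets can be Julia sets of uniformly quasiregular maps \cite{FSV,FV}.

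Clearly $g_x(C)\le g(C)$, and the usual way to bound the genus from below is to find a point of large local genus. \v Zeljko conjectured that nothing is lost by doing so: {\em if $g_x(C)\le r$ for all $x\in C$, then $g(C)\le r$}. See \cite{Zeljko} and the problem list \cite{GR}. We show that the conjecture fails for every finite $r\ge 2$:

\begin{thm}\label{main}
For every $r\in\{2,3,\dots,\infty\}$ there is a Cantor set $C\subset\BS^3$ with $g(C)=r$ and with $g_x(C)\le 2$ for all $x\in C$.
\end{thm}

The basic unit of the construction is a solid torus, the {\em string}, threaded through several {\em beads}. Each bead is a knot exterior with one extra handle. A handlebody of genus two can engulf the string together with any one bead, in the manner of the swallow--follow tori of a composite knot \cite{Schubert}, and this keeps the local genus small. These handlebodies overlap along the string, and it is expensive to make them disjoint: containing a bead without its string takes many handles, and so does containing the string with all of its beads. Most of the work goes into showing that no other handlebodies do better. To that end we separate consecutive generations by many acylindrical layers, obtained from a theorem of Myers \cite{Myers}, which a surface of small genus cannot cross. Layers of this kind, and chains of small linked graphs in place of Antoine's circles, were used by Souto and Stover \cite{SS} to obtain a Cantor set with hyperbolic complement.
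\medskip

The number $2$ in Theorem \ref{main} cannot be lowered:

\begin{thm}\label{low}
Let $r\in\{0,1\}$. If $C\subset\BS^3$ is a Cantor set with $g_x(C)\le r$ for all $x\in C$, then $g(C)\le r$.
\end{thm}

These two cases of the conjecture are the ones studied in \cite{Zeljko}, the second, to our knowledge, under an additional hypothesis. We include a short proof which needs none.

For every finite $s\ge 2$ there is a Cantor set whose genus and local genera are all equal to $s$ \cite{FSV}. Placing it and a set from Theorem \ref{main} in disjoint balls, we see that any $s$ and $r$ with $2\le s\le r$ and $s<\infty$ occur as the largest local genus and the genus of one Cantor set. The complements of all these examples contain many incompressible surfaces, and our argument says nothing about the following:

\begin{quest*}
Is the genus of a Cantor set with simply connected complement always the supremum of its local genera?
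\end{quest*}

Section \ref{sec-blocks} describes the three building blocks of the construction. In section \ref{sec-lower} we bound from below the genus of any Cantor set assembled from them. Theorem \ref{main} is proved in section \ref{sec-main}, and Theorem \ref{low} in section \ref{sec-low}.

\section{}\label{sec-blocks}

All manifolds, curves and surfaces are piecewise linear. Standard facts on incompressible surfaces can be found in \cite{Jaco}.

A {\em piece} is a compact connected $3$-dimensional submanifold of $\BS^3$ with non-empty boundary. The {\em rank} of a piece $R$ is the least number of generators of $\pi_1(R)$. We have $b_1(R)\le\rank(R)$, and the genera of the components of $\D R$ add up to at most $b_1(R)$. A connected polyhedron $\Sigma$ {\em carries} a piece $Y$ if $\Sigma\subset Y$ and $\pi_1(\Sigma)\to\pi_1(Y)$ is onto.

We call a compact orientable $3$-manifold {\em acylindrical} if it is irreducible, its boundary is incompressible, and every properly embedded incompressible annulus in it is boundary parallel. The following is a weak form of \cite[Theorem 1.1]{Myers}.

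\begin{thm*}[Myers]
Let $M$ be a compact connected orientable $3$-manifold, and let $J$ be a non-empty compact properly embedded $1$-manifold in $M$ which meets every sphere in $\D M$ in at least two points. Then $J$ is homotopic relative to $\D J$ to a properly embedded $1$-manifold with acylindrical exterior.
\end{thm*}

The first building block is the one that will stop surfaces of small genus.

\begin{lem}\label{nest}
Let $Y$ be a piece and $k\ge 2$. There are handlebodies $N_0\supset N_1\supset\dots\supset N_k$ in $\Int Y$, each in the interior of the preceding one, such that:
\begin{enumerate}
\item $N_0$ has genus at least $k$ and carries $Y$, and $\BS^3\setminus\Int N_0$ has incompressible boundary.
\item For $1\le i\le k$ the inclusion $N_i\subset N_{i-1}$ is a homotopy equivalence and $N_{i-1}\setminus\Int N_i$ is acylindrical.
\end{enumerate}
\end{lem}

We call $N_0,\dots,N_k$ a {\em $k$-nest} in $Y$, and the manifolds $N_{i-1}\setminus\Int N_i$ its {\em layers}. Each of the surfaces $\D N_i$ carries $Y$.

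\begin{proof}
Let $s\ge\max\{k,\rank(Y)\}$. By general position there is an embedded graph $\Theta\subset\Int Y$ which carries $Y$ and consists of two vertices joined by $s+1$ edges. Tie a small trefoil in each edge, and let $N_0$ be a regular neighborhood of the resulting graph $\Theta'$. It has genus $s$ and carries $Y$.

Let $E_0$ and $E$ be the exteriors of $\Theta$ and $\Theta'$ in $\BS^3$. The surface $\D E_0$ is the union of two spheres with holes $P_+$ and $P_-$, one at each vertex, and of an annulus $A_j$ around each edge. We obtain $E$ by gluing a trefoil exterior $Q_j$ to $E_0$ along $A_j$ for each $j$, where $A_j$ is meridional in $\D Q_j$. An essential simple closed curve in $P_\pm$ or in the annulus $\D Q_j\setminus A_j$ has linking number $\pm1$ with a cycle formed by two edges of $\Theta'$. Thus no such curve bounds a disk in $E$, and the annuli $A_j$ are incompressible.

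Suppose that $\D E$ has a compressing disk $D$, chosen to meet the annuli $A_j$ in as few components as possible. By the preceding paragraph the intersection is not empty. Surgering $D$ along innermost circles and outermost inessential arcs of the annuli, we see that each component is an arc joining the two boundary circles of some $A_j$. An outermost arc in $D$ cuts off a disk $D'$ contained in $E_0$ or in some $Q_j$. The first case is impossible, because $D'\cap\D E$ would be a path from $P_+$ to $P_-$ inside $P_+\cup P_-$. In the second case $\D D'$ crosses a meridian once, so $D'$ compresses $\D Q_j$, which is also impossible. This proves (1).

Given $N_{i-1}$, choose a spine which is a wedge of $s$ circles, and a small ball $B$ about its vertex. Apply Myers's theorem to the $s$ arcs of the spine in $N_{i-1}\setminus\Int B$, and let $N_i$ be the union of $B$ and a regular neighborhood of the new arcs. Then (2) holds.
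\end{proof}

The second building block is a version of Antoine's chain.

\begin{lem}\label{chain}
Let $N\subset\BS^3$ be a handlebody of genus $s\ge 1$, let $m\ge 1$ and let $\epsilon>0$. There are a finite connected graph $G$ and, for each vertex $v$ of $G$, a regular neighborhood $U_v\subset\Int N$ of a wedge of oriented circles $c_v^0,\dots,c_v^m$, with the following properties.
\begin{enumerate}
\item The $U_v$ are pairwise disjoint and have diameter less than $\epsilon$. If $v$ and $w$ are adjacent then $\lk(c_v^i,c_w^j)=\delta_{ij}$.
\end{enumerate}
Moreover, whenever $\gamma_v\subset U_v$ are closed curves with $\gamma_v$ homologous to $c_v^0$ in $U_v$:
\begin{enumerate}
\setcounter{enumi}{1}
\item Every compressing disk for $\D N$ in $N$ meets some $\gamma_v$.
\item If $N'\subset\BS^3$ is a handlebody such that $N\subset N'$ is a homotopy equivalence, and $R\subset N'$ is a piece containing all the $\gamma_v$, then $b_1(R)\ge s/2$.
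\end{enumerate}
\end{lem}

We call $(U_v)$ an {\em $m$-chain} in $N$.

\begin{proof}
Let $G\subset\Int N$ be a spine of $N$ formed by $s$ disjoint circles $Z_1,\dots,Z_s$ and $s-1$ arcs connecting them. Subdivide $G$ so that it is simplicial, has no triangles, and has no edge joining two different circles $Z_j$. If the subdivision is fine enough, we can thicken $G$ to a union of balls $B_v\subset\Int N$ of diameter less than $\epsilon$, with $v\in B_v$, such that:
\begin{itemize}
\item if $v\neq w$ are not adjacent, then $B_v\cap B_w=\emptyset$;
\item if $v$ and $w$ are adjacent, then $B_v\cap B_w$ is a ball, and $B_v\cup B_w$ is a ball containing the edge $vw$.
\end{itemize}
Place a small wedge of $m+1$ circles in each $B_v$. For each edge $vw$ and each $i$, push fingers of $c_v^i$ and $c_w^i$ into $B_v\cap B_w$ and clasp them there. Thin regular neighborhoods $U_v\subset\Int B_v$ then satisfy (1).

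Both (2) and (3) will follow from this claim.
\smallskip

\noindent{\bf Claim.} {\em Let $N'$ and $R$ be as in (3), and let $\phi:H_1(N')\to\BZ$ vanish on the image of $H_1(R)$. Then the classes $[\gamma_v]$ span a subspace of $H_1(R;\BQ)$ of dimension at least the cardinality of $I=\{j\mid\phi(Z_j)\neq 0\}$.}
\smallskip

Consider the regular cover $\tilde N'$ of $N'$ determined by $\phi$, and let $\tilde G$ be the preimage of $G$. Each vertex $\tilde v$ of $\tilde G$ lies in one lift $B_{\tilde v}$ of $B_v$, and we denote by $\gamma_{\tilde v}$ the lift of $\gamma_v$ in that ball. Choose a $2$-chain $F_{\tilde v}$ in $B_{\tilde v}$ with boundary $\gamma_{\tilde v}$. For $\tilde v\neq\tilde w$, the intersection number $\gamma_{\tilde v}\cdot F_{\tilde w}$ is $1$ if $\tilde v$ and $\tilde w$ are adjacent, and is $0$ otherwise.

The preimage of $R$ is a disjoint union of copies of $R$. Fix one of them, $\tilde R$. Every vertex $v$ has exactly one lift $\sigma(v)$ with $\gamma_{\sigma(v)}\subset\tilde R$. If $j\in I$ then $Z_j$ does not lift, and so it has an edge $v_jw_j$ for which $\sigma(v_j)$ and $\sigma(w_j)$ are not adjacent. Let $\tilde w_j$ be the lift of $w_j$ adjacent to $\sigma(v_j)$. The curve $\gamma_{\tilde w_j}$ lies in another copy of $R$ and hence misses $\tilde R$. Therefore intersection with $F_{\tilde w_j}$ defines a homomorphism $H_1(\tilde R)\to\BZ$. For $i\in I$ it takes the value $\delta_{ij}$ on $\gamma_{\sigma(v_i)}$. The classes $[\gamma_{v_i}]$ with $i\in I$ are thus linearly independent in $H_1(R;\BQ)$, and the claim is proved.
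\smallskip

The circles $Z_j$ form a basis of $H_1(N')$. In the situation of (3), at least $s-b_1(R)$ of them lie outside the image of $H_1(R;\BQ)$, and a generic $\phi$ vanishing on this image is non-zero on all of those. The claim gives $b_1(R)\ge s-b_1(R)$, which is (3).

To prove (2), suppose that a compressing disk $D$ misses all the $\gamma_v$. The first homology of each component of $N$ cut along $D$ injects into $H_1(N)$, so every $\gamma_v$ is null-homologous in its component. Curves in different components therefore have linking number zero. Since $G$ is connected, all the $\gamma_v$ lie in the same component. If $D$ separates, we replace it by a non-separating disk in the other component. So assume that $R=N\setminus\Int(D\times[-1,1])$ is connected, where $D\times[-1,1]$ is a thin neighborhood of $D$, and let $\phi\neq 0$ be dual to $D$. By the claim some $\gamma_v$ is not null-homologous in $R$, a contradiction.
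\end{proof}

The third building block consists of the string and its beads.

\begin{lem}\label{beads}
Let $U\subset\BS^3$ be a regular neighborhood of a wedge of oriented circles $c^0,\dots,c^m$ with $m\ge 1$, and let $k\ge 1$. There are pairwise disjoint pieces $Y_0,\dots,Y_m$ in $\Int U$ such that $Y_0$ is a solid torus whose core is homologous to $c^0$ in $U$, and such that for every $i\ge 1$:
\begin{enumerate}
\item $Y_i$ contains a curve homologous to $c^i$ in $U$, and a curve which links the core of $Y_0$ once.
\item There is a handlebody of genus two in $\Int U$ which contains $Y_0$ and $Y_i$ and misses all the other $Y_j$.
\item Let $\gamma\subset Y_0$ be a closed curve homologous in $Y_0$ to the core. If a piece $R$ misses $\gamma$ and contains a polyhedron which carries $Y_i$, then $\rank(R)>k$.
\end{enumerate}
\end{lem}

We call $Y_0$ the {\em string} and $Y_1,\dots,Y_m$ the {\em beads} of a {\em $k$-beading} of $U$.

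\begin{proof}
Choose a spine of $U$ consisting of disjoint circles $Z^0,\dots,Z^m$, with $Z^i$ homologous to $c^i$, and of disjoint arcs $\alpha_1,\dots,\alpha_m$, where $\alpha_i$ joins $Z^0$ to $Z^i$. Let $B_i$ be a small ball about the point $\alpha_i\cap Z^0$. Replace the arc $Z^0\cap B_i$ by an arc in $B_i$ knotted as the connected sum $K$ of $k$ trefoils. Doing this for all $i$ turns $Z^0$ into a knot $Z$. Let $T$ be a thin tubular neighborhood of $Z$, and let $Y_0\subset\Int T$ be a thinner one.

The closure $E_i$ of $B_i\setminus T$ is a copy of the exterior of $K$, and its meridian $\mu$ is a meridian of $T$. Let $Y_i$ be the union of $E_i$ and a thin regular neighborhood of $Z^i\cup\alpha_i$ in the complement of $\Int B_i$. Then (1) holds. The set $Y_0\cup B_i$ is a ball with one $1$-handle attached, so it is a solid torus. Hence $Y_0\cup B_i\cup Y_i$ is a handlebody of genus two. It misses $Y_j$ for $j\neq 0,i$, and we get (2).

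For (3), consider the group $\Delta=(\BZ/3)^k\rtimes\langle t\rangle$, where $t$ has order two and acts by $-1$. If $n$ elements generate $\Delta$, then after Nielsen moves all but one of them lie in $(\BZ/3)^k$, and these $n-1$ elements must span it. So $\Delta$ cannot be generated by $k$ elements.

The group of the trefoil maps onto the symmetric group $S_3$, with the meridian going to a transposition. Map the group of the $j$-th summand of $K$ in this way onto the subgroup of $\Delta$ generated by $t$ and the $j$-th basis vector. We obtain an epimorphism $\rho:\pi_1(E_i)\to\Delta$ with $\rho(\mu)=t$. The longitude $\lambda$ of $E_i$ lies in the second commutator subgroup and $\Delta$ is metabelian, so $\rho(\lambda)=1$.

Now $\lk(\mu,\gamma)=\pm1$, while $\lk(\lambda,\gamma)=0$ because $\lambda$ bounds in $E_i$. On $\pi_1(\D E_i)$, therefore, $\rho$ agrees with the homomorphism $\beta\mapsto t^{\lk(\beta,\gamma)}$, which is defined on the fundamental group of $\BS^3\setminus(\gamma\cup\Int E_i)$. By van Kampen's theorem $\rho$ extends to $\pi_1(\BS^3\setminus\gamma)$. The extension is onto on $\pi_1(Y_i)$, and hence on $\pi_1(R)$. This proves (3).
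\end{proof}

\section{}\label{sec-lower}

Let $(m_n)_{n\ge 0}$ be a sequence of positive integers. A {\em beaded sequence of type $(m_n)$} is a sequence $\CY_0,\CY_1,\dots$ of finite families of disjoint pieces, where $\CY_0$ consists of one ball, together with the following choices for each $n$ and each $Y\in\CY_n$:
\begin{itemize}
\item an $(n+2)$-nest $N_0(Y),\dots,N_{n+2}(Y)$ in $Y$, whose last term we denote by $N(Y)$;
\item an $m_n$-chain $(U_v)$ in $N(Y)$ whose members have diameter less than $2^{-n}$;
\item an $(n+2)$-beading of each $U_v$.
\end{itemize}
The strings and beads of these beadings are the {\em children} of $Y$, and we require that $\CY_{n+1}$ be the family of all children of members of $\CY_n$. Every piece has at least two children and the diameters tend to zero, so the {\em limit set}
$$C=\bigcap_n\ \bigcup_{Y\in\CY_n}Y$$
is a Cantor set. The goal of this section is:

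\begin{prop}\label{lower}
The limit set $C$ of a beaded sequence of type $(m_n)$ satisfies $g(C)\ge\liminf_n(m_n+1)$.
\end{prop}

For the rest of the section we fix such a sequence. Set $W=\BS^3\setminus C$, and let $\CS\subset W$ be the union of all the surfaces $\D N_i(Y)$. This union is locally finite in $W$.

\begin{lem}\label{incompressible}
The manifold $W$ is irreducible, and every component of $\CS$ is incompressible in $W$.
\end{lem}

\begin{proof}
It is enough to check that the compact manifolds into which $\CS$ cuts $W$ are irreducible and have incompressible boundary. For the layers of the nests this is part of their definition. For the exterior of $N_0(Y)$ with $Y\in\CY_0$ it follows from Alexander's theorem and Lemma \ref{nest}(1). The remaining manifolds have the form
$$X=N(Y)\setminus\bigcup_{Y'}\Int N_0(Y'),$$
where $Y'$ runs over the children of $Y$. Each $\D N_0(Y')$ is incompressible in $X$ by Lemma \ref{nest}(1). If $Y'$ is the string in $U_v$, then $N_0(Y')$ contains a curve homologous to $c_v^0$ in $U_v$. So $\D N(Y)$ is incompressible in $X$ by Lemma \ref{chain}(2).

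A sphere in $X$ bounds a ball in $N(Y)$. Each $N_0(Y')$ carries $Y'$, each bead links its string, and the strings at adjacent vertices link each other. Hence the ball contains either all of the $N_0(Y')$ or none of them. If it contained all of them, some compressing disk for $\D N(Y)$ would miss them. Thus the ball lies in $X$.
\end{proof}

Suppose now that Proposition \ref{lower} fails. Then there are an integer $g\ge 1$, with $g\le m_n$ for all large $n$, and a defining sequence for $C$ all of whose handlebodies have genus at most $g$. Fix $n_0\ge 2g$ such that $m_n\ge g$ for $n\ge n_0$, and fix a piece $Y^*\in\CY_{n_0}$.

By a {\em packing} we mean a finite family $\CR$ of pairwise disjoint pieces such that
\begin{itemize}
\item the interiors of the members of $\CR$ cover $C$,
\item every member of $\CR$ has rank at most $g$, and
\item no member of $\CR$ contains $C\cap Y^*$.
\end{itemize}
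We write $\D\CR\subset W$ for the union of the boundaries of the members. The diameters of the handlebodies in a defining sequence tend to zero, because $C$ is totally disconnected. So every sufficiently late stage of our defining sequence is a packing. We will first improve this packing and then show that it cannot exist.

\begin{lem}\label{good}
There is a packing $\CR$ with the following property. For every $R\in\CR$ and every $Y\in\CY_n$ with $n\ge n_0$, there is an $i$ such that $\D N_i(Y)\cap\D R=\emptyset$.
\end{lem}

\begin{proof}
Choose a packing $\CR$ which minimizes the sum of the squares of the genera of the components of $\D\CR$, and which, subject to this, minimizes the number of these components.

No component of $\D\CR$ is compressible in $W$. Otherwise an innermost disk argument gives a compressing disk $D\subset W$ for the boundary of some $R\in\CR$ whose interior misses $\D\CR$. If $D\subset R$, cut $R$ along $D$. The fundamental group of each resulting piece is a free factor of $\pi_1(R)$. If $D\not\subset R$, attach a thin neighborhood of $D$ to $R$, which replaces $\pi_1(R)$ by a quotient. In both cases the ranks do not increase and no member gains points of $C$. We obtain a packing with a smaller sum, which is impossible.

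No component of $\D\CR$ is a sphere. Indeed, a sphere in $\D R$ bounds a ball $B\subset W$ by Lemma \ref{incompressible}. We could discard the members contained in $B$ and, if $R$ is not one of them, replace $R$ by $R\cup B$. This would give a packing with fewer boundary components and no larger sum.

After a compactly supported isotopy of $W$, we may assume that $\D\CR$ is transverse to $\CS$ and meets it in as few curves as possible. Both surfaces are incompressible and $W$ is irreducible, so these curves are essential in both. Hence $\CS$ cuts $\D\CR$ into subsurfaces of non-positive Euler characteristic. None of those lying in a layer is an annulus, since such an annulus would be incompressible, hence boundary parallel, and pushing it out of the layer would reduce the number of curves.

Let $R\in\CR$. The genera of the components of $\D R$ add up to at most $g$, so $\chi(\D R)\ge 2-2g$. If $\D R$ meets the boundary of a layer, then it meets that layer in a surface of negative Euler characteristic. This can happen for at most $2g-2$ layers. The nest in $Y$ has $n+2>2g$ layers, so one of them has boundary disjoint from $\D R$.
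\end{proof}

Fix a packing $\CR$ as in Lemma \ref{good}. We say that $R\in\CR$ {\em holds} a piece $Y\in\CY_n$ if $R$ contains $C\cap Y$ and also contains $\D N_i(Y)$ for some $i$. In that case $R$ contains a polyhedron which carries $Y$.

\begin{lem}\label{hold}
For $n\ge n_0$, every $Y\in\CY_n$ is held by a member of $\CR$.
\end{lem}

\begin{proof}
The compact set $\D\CR$ misses $C$. So if $n$ is large, every $Y\in\CY_n$ misses $\D\CR$ and is contained in a member of $\CR$. We proceed by downward induction on $n$. Let $Y\in\CY_n$ with $n\ge n_0$, let $(U_v)$ be its chain, and assume that every child of $Y$ is held by a member of $\CR$.

First consider the string $Y_0$ and a bead $Y_i$ in the same $U_v$, held by $R_0$ and $R_i$ respectively. Since $R_0$ contains a polyhedron carrying $Y_0$, there is a closed curve $\gamma_v\subset R_0\cap Y_0$ homologous in $Y_0$ to the core. If $R_i\neq R_0$, then $R_i$ misses $\gamma_v$, and Lemma \ref{beads}(3) gives $\rank(R_i)>n+2>g$. This is impossible. So a single member $R_v$ holds the string and all the beads in $U_v$. By Lemma \ref{beads}, $R_v\cap U_v$ contains closed curves homologous in $U_v$ to each of $c_v^0,\dots,c_v^{m_n}$.

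Next let $v$ and $w$ be adjacent, and suppose that $R_v\neq R_w$. Linking numbers with the curves just found in $R_w$ define homomorphisms $H_1(R_v)\to\BZ$. By Lemma \ref{chain}(1), their values on the curves found in $R_v$ form the identity matrix of size $m_n+1$. Hence $b_1(R_v)\ge m_n+1>g$, which is again impossible. The graph of the chain is connected, so all the $R_v$ are equal to one member $R$. This member contains $C\cap Y$ and all the curves $\gamma_v$.

Finally, choose $i$ with $\D N_i(Y)\cap\D R=\emptyset$. The connected surface $\D N_i(Y)$ is either contained in $R$ or disjoint from it. In the second case $R\subset N_i(Y)$, because $R$ is connected and meets $N_i(Y)$. Since $N(Y)$ has genus at least $n+2$, Lemma \ref{chain}(3) then gives $b_1(R)\ge(n+2)/2>g$. So the first case occurs, and $R$ holds $Y$.
\end{proof}

By Lemma \ref{hold}, some member of $\CR$ contains $C\cap Y^*$. This contradicts the definition of a packing and proves Proposition \ref{lower}.\qed

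\section{}\label{sec-main}

It remains to choose the type of the sequence and to exhibit efficient defining sequences.

\begin{named}{Theorem \ref{main}}
For every $r\in\{2,3,\dots,\infty\}$ there is a Cantor set $C\subset\BS^3$ with $g(C)=r$ and with $g_x(C)\le 2$ for all $x\in C$.
\end{named}

\begin{proof}
Set $m_n=r-1$ if $r$ is finite, and $m_n=n+1$ if $r=\infty$. Applying Lemmas \ref{nest}, \ref{chain} and \ref{beads} in turn to every piece of every generation, we obtain a beaded sequence $(\CY_n)$ of type $(m_n)$. Let $C$ be its limit set. Proposition \ref{lower} gives $g(C)\ge r$.

For $n\ge 1$ let $V_n$ be the union of the chains chosen in the members of $\CY_{n-1}$. Its components are handlebodies of genus $m_{n-1}+1\le r$, and
\begin{equation}\label{inclusions}
V_{n+1}\subset\bigcup_{Y\in\CY_n}\Int N_0(Y)\subset\bigcup_{Y\in\CY_n}Y\subset\Int V_n.
\end{equation}
Thus $(V_n)$ is a defining sequence for $C$, and $g(C)=r$.

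Now let $x\in C$. For each $n\ge 1$, the member of $\CY_n$ containing $x$ is the string or a bead in some component of $V_n$. By Lemma \ref{beads}(2), this component contains a handlebody $H_n$ of genus two which contains two members of $\CY_n$, including the one containing $x$, and misses all the others. Let $M_n$ be the union of $H_n$ and of the handlebodies $N_0(Y)$ for those $Y\in\CY_n$ which miss $H_n$. This is a disjoint union of handlebodies, and \eqref{inclusions} shows that
$$V_{n+1}\subset\Int M_n\subset M_n\subset V_n.$$
So $(M_n)$ is a defining sequence for $C$. The component of $M_n$ containing $x$ is $H_n$, and therefore $g_x(C)\le 2$.
\end{proof}

\section{}\label{sec-low}

In this last section we regard $C$ as a subset of $\BR^3$. By a {\em solid} we mean a ball or a solid torus in $\BR^3$ whose boundary misses $C$. A {\em system} is a finite family $\CA$ of pairwise disjoint solids, and $\D\CA$ is the union of their boundaries. Unlike the handlebodies of genus two above, overlapping solids can always be made disjoint:

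\begin{lem}\label{merge}
Let $O\subset\BR^3$ be open, and let $\CA$ and $\CB$ be systems with boundaries in $O$. Then there is a system with boundary in $O$ which covers every point of $C$ covered by $\CA$ or by $\CB$. If $\CA$ and $\CB$ consist of balls, then the new system can be taken to consist of balls.
\end{lem}

\begin{proof}
Consider all pairs of systems with transverse boundaries in $O$ which together cover the given points of $C$, allowing only balls if the given solids are balls. We may assume that $(\CA,\CB)$ is such a pair and that $\D\CA\cap\D\CB$ has as few curves as possible.

Suppose that one of these curves bounds a disk in $\D\CA$. Take an innermost such disk $D$, with $\D D\subset\D B$ for some $B\in\CB$. If $D\subset B$, then cutting $B$ along $D$ gives one or two solids covering the same points of $C$. Otherwise, let $B'$ be obtained by attaching a thin neighborhood of $D$ to $B$ and filling in the bounded components of the complement. If $\D B'$ is a sphere, then $B'$ is a ball. If it is a torus, then $B$ is a solid torus, $\D D$ bounds a disk in $\D B$, and $B'$ is the union of $B$ and a ball glued along a disk. In either case $B'$ is a solid. Replace $B$ by $B'$ and discard the other members of $\CB$ contained in $B'$. Each of these operations lowers the number of curves, and neither creates solid tori from balls. By symmetry, every curve of $\D\CA\cap\D\CB$ is essential in both surfaces. In particular it lies on two solid tori.

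Suppose that a curve of $\D A\cap\D B$, with $A\in\CA$ and $B\in\CB$, is not a meridian of $A$. All curves of $\D A\cap\D B$ are parallel in $\D A$, so $A\cap\D B$ is a union of annuli which are incompressible in $A$. These annuli cut $A$ into solid tori. Replace $A$ by those which are not contained in $B$, pushed slightly off $\D B$. This again lowers the number of curves. By symmetry, every curve of $\D\CA\cap\D\CB$ is a meridian of both solid tori on which it lies.

Let $P$ be a component of the union of all members of $\CA$ and $\CB$, and let $\hat P$ be the union of $P$ and the bounded components of its complement. Then $\D\hat P$ is a connected surface contained in $\D\CA\cup\D\CB$. If it contains no curve of $\D\CA\cap\D\CB$, then $\hat P$ is one of the given solids. Otherwise $\D\hat P$ is a torus made of annuli glued along such curves. Each of these curves is essential in $\D\hat P$ and bounds a meridian disk of a member of $\CA$, and this disk is properly embedded in $\hat P$. Cutting $\hat P$ along it leaves a compact submanifold of $\BR^3$ bounded by a sphere, that is, a ball. So $\hat P$ is a solid torus. Any two of the solids $\hat P$ are nested or disjoint, and the maximal ones form the required system.
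\end{proof}

\begin{named}{Theorem \ref{low}}
Let $r\in\{0,1\}$. If $C\subset\BS^3$ is a Cantor set with $g_x(C)\le r$ for all $x\in C$, then $g(C)\le r$.
\end{named}

\begin{proof}
Given $\epsilon>0$, choose an open neighborhood $O$ of $C$ whose components have diameter less than $\epsilon$. By hypothesis and compactness, $C$ is covered by finitely many solids of genus at most $r$ contained in $O$. Repeated use of Lemma \ref{merge} gives a system of solids of genus at most $r$ which covers $C$ and has boundary in $O$. Discard the solids which miss $C$. Each remaining one has connected boundary contained in $O$, so its diameter is less than $\epsilon$.

Now repeat this with $\epsilon$ tending to zero, each time taking $\epsilon$ smaller than the distance from $C$ to the boundary of the preceding system. The result is a defining sequence for $C$ whose handlebodies have genus at most $r$.
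\end{proof}

\end{document}
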